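# Exact localization length and relaxation law of the minimal fractonic random circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far and how fast a local charge operator spreads in the spin-1 random circuit whose three-site gates conserve charge and dipole moment. For every choice of gates and at all times, the operator weight beyond distance $r$ is at most $5e^{-r/\xi}$. Here $\xi=1/\ln(3/\mu)\approx21.05$, and $\mu$ is the largest root of $\mu^3-3\mu^2-\mu+4$. Haar-random circuits attain this length at late times. When gates arrive at Poisson times, the charge autocorrelation approaches its plateau as $\exp[-(c_*+o(1))t^{1/3}]$, with $c_*=\frac32(\pi\ln\frac97)^{2/3}$. The exponent $1/3$ also governs the averaged operator in the brickwork circuit. These results exclude the ballistic front, volume-law operator entanglement and power-law relaxation of conserved weight originally proposed for this model. They follow from an exact mapping of every Krylov sector to lattice paths confined between two boundaries.

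## I. Introduction

Random unitary circuits isolate the effect of conservation laws on quantum dynamics. With one conserved charge, a local operator develops a ballistic front, while its conserved part diffuses and leaves a power-law tail behind that front [1,2].

Pai, Pretko and Nandkishore [3] discovered numerically that conserving the dipole moment as well can localize charge. For spin 1 and three-site gates, they found a permanent peak at the initial position. They also reported a $t^{-3/2}$ approach to this peak, a ballistic front with tail exponent $5/2$, and volume-law operator entanglement. Their erratum qualifies the claims about larger gates and spins, but retains the three-site results.

The permanent peak was later traced to fragmentation of Hilbert space into Krylov sectors [4,5]. Rakovszky et al. [6] labeled the sectors using conserved defects and proved that autocorrelations persist. Moudgalya and Motrunich [7] counted frozen blockades and obtained the lower bound $2/15$ on the plateau. Other work studied freezing as a function of filling and the active bubbles between blockades [8,9]. Frozen operator profiles were observed numerically in related models and attributed to such barriers [10,11]. To our knowledge, neither the operator localization length nor the relaxation law of the original circuit has been determined.

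Here we derive both, with matching upper and lower bounds. Defects and blockades are taken from Refs. [4–7], and the mapping of special sectors to a spin-1/2 chain is also known [4,6]. The new ingredients are a mapping valid in all sectors, a spectral gap estimate sharp enough to fix $c_*$, and a proof that the gates generate the full special unitary group on every bubble.

Section II defines the model and Sec. III states the results. Section IV derives them, with two arguments deferred to appendices. Section V discusses their scope.

## II. The spin-1 circuit

Each site $x\in\mathbb Z$ carries a spin with $S^z_x=s_x\in\{-1,0,1\}$. A gate centered at $x$ acts on the *window* $\{x-1,x,x+1\}$ and conserves charge and dipole moment. Its only blocks of size greater than one correspond to the four *flips*

$$0{+}0\leftrightarrow{+}{-}{+},\quad 0{-}0\leftrightarrow{-}{+}{-},\quad 0{+}{-}\leftrightarrow{+}{-}0,\quad 0{-}{+}\leftrightarrow{-}{+}0. \tag{1}$$

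A *sector* is a class of configurations connected by flips.

In a Haar circuit, all blocks of all gates are independent and Haar distributed. We consider two schedules:

- In the *brickwork* circuit of Ref. [3], the gate centers cycle through the residues modulo 3. One time unit is three layers.
- In the *Poisson* circuit, each window receives gates at rate one.

We work at infinite temperature. The symbols $\mathbb P,\mathbb E$ refer to independent uniform spins, tr is the normalized trace, and $\|A\|^2=\operatorname{tr}A^\dagger A$. An overline denotes the circuit average.

Averaging a gate replaces a diagonal operator by its mean over each block. Call this projector $P_x$. In the Poisson circuit, averaged diagonal operators therefore evolve under $\mathcal L=\sum_x(P_x-1)$, which performs each available flip at rate $1/2$.

## III. Characterization of localization

We study $O(t)=U^\dagger(t)S_0^zU(t)$. Section IV B shows that every site is either frozen or lies in the support of a finite *bubble*. Each bubble evolves independently on a finite set $K$ of configurations. We write $0\sim r$ if sites $0$ and $r$ lie in the support of the same bubble.

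### A. Spatial profile

Expand $O(t)$ in orthonormal operator strings. Let $W(r,t)$ be the weight of strings that act nontrivially on some site beyond $r$. Up to normalization, this is the integrated right-weight of Ref. [3]. Define also the out-of-time-order correlator

$$F(r,t)=\overline{\|[O(t),S^z_r]\|^2}.$$

**Theorem 1.** Let $\mu=2.8608\ldots$ be the largest root of $\mu^3-3\mu^2-\mu+4$, and let $\xi=1/\ln(3/\mu)$.

(a) For every circuit of the above gates, every $t$ and every $r\ge0$,
$$W(r,t)\le5e^{-r/\xi}.$$
The operator entanglement entropy of $O(t)$ across any bond is bounded by an absolute constant.

(b) For both Haar schedules,
$$F(r,\infty)=2\,\mathbb E\left[\mathbf 1_{0\sim r}\,\frac{|K|^2}{|K|^2-1}\operatorname{Var}_K(s_0)\operatorname{Var}_K(s_r)\right], \tag{2}$$
where the variances refer to the uniform measure on $K$. Moreover, $F(r,\infty)\ge c\,e^{-r/\xi}$ for some $c>0$ and all $r\ge3$.

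Since $F(r,t)\le4\overline W(r-1,t)$, both late-time profiles lie between constant multiples of $e^{-r/\xi}$.

### B. Approach to the plateau

Let $C(t)=\operatorname{tr}[\overline O(t)S_0^z]$. Let $O_\infty$ be the diagonal operator obtained by averaging $s_0$ over the bubble at the origin, with $O_\infty=s_0$ if the origin is frozen. The plateau is $C(\infty)=\|O_\infty\|^2$. Put $\Gamma(t)=\|\overline O(t)-O_\infty\|^2$.

**Theorem 2.** (a) In the Poisson circuit,
$$C(t)-C(\infty)=\exp\left[-(c_*+o(1))\,t^{1/3}\right],\qquad c_*=\tfrac32\left(\pi\ln\tfrac97\right)^{2/3}\approx1.281.$$

(b) In the brickwork circuit, $e^{-c_1t^{1/3}}\le\Gamma(t)\le e^{-c_2t^{1/3}}$ for large $t$, with constants $c_1,c_2>0$.

For the Poisson circuit, $\Gamma(t)=C(2t)-C(\infty)$. By Bessel's inequality, the conserved weight $\sum_x(\operatorname{tr}[\overline O(t)S^z_x])^2$ differs from its limit by $O(\Gamma^{1/2})$. It therefore relaxes faster than any power in both schedules.

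## IV. Dynamics of the fractonic circuit

### A. The reduced word

Introduce integer heights by $E_x-E_{x-1}=s_x$. The following facts can be read from Eq. (1).

- A flip centered at $x$ is available exactly when $s_x\ne0$ and neither neighbor equals $s_x$.
- It changes all three spins and exchanges $E_{x-1}$ with $E_x$.
- The nonzero spins in its window alternate. The signs of the first and last of them are preserved.

Assign each site a type. The type is $\mathtt 0$ if its spin vanishes, $\mathtt d$ (a defect [6]) if its spin equals the nearest nonzero spin to its left, and $\mathtt a$ otherwise. Under $\mathbb P$, the types are independent and uniform.

List the non-defect sites as $\cdots<y_j<y_{j+1}<\cdots$. The *reduced word* has letters
$$w_j=E_{y_j-1}.$$
Equivalently, delete one height from every constant run that is entered and left in the same direction. This second description shows that the construction respects spatial reflection.

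Let $\sigma_j$ be the sign of the last nonzero spin before $y_j$, and put $g_j=y_{j+1}-y_j-1$. Then

$$w_{j+1}-w_j=\begin{cases}g_j\sigma_j,&y_j\text{ of type }\mathtt0,\\-(g_j+1)\sigma_j,&y_j\text{ of type }\mathtt a.\end{cases} \tag{3}$$

Thus $\sigma_j$ is also the sign of the last nonzero increment of $w$, and the word determines the spins up to translation. Given the past, each pair (type, $g$) has probability $3^{-g-1}$. Hence $(w_j,\sigma_j)$ is a Markov chain, with increments

$$\mathbb P(0)=\tfrac13,\qquad\mathbb P(k\sigma_j)=3^{-k-1},\qquad\mathbb P(-k\sigma_j)=3^{-k}\quad(k\ge1). \tag{4}$$

We call the space between $w_j$ and $w_{j+1}$ *cut* $j$.

**Lemma 1.** Flips correspond one-to-one to exchanges of adjacent letters that differ by exactly one. The flip at cut $j$ has a window containing $y_j$ and ending at $y_{j+1}$. It changes no $y_i$ with $i\ne j$.

*Proof.* Consider a flip centered at $x$. Types outside its window do not change. Inside, only the first nonzero spin can be a defect, and it is one after the flip exactly when it was one before. That spin is at $x-1$ or $x$.

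Thus $x+1=y_{j+1}$ both before and after the flip, and $w_{j+1}=E_x$. Either $y_j=x$, or $x$ is a defect, in which case $s_{x-1}=0$ and $y_j=x-1$. Both cases give $w_j=E_{x-1}$. The flip therefore exchanges these two letters and leaves the others unchanged.

Conversely, Eq. (3) has absolute value one only for (type, $g$) equal to $(\mathtt a,0)$ or $(\mathtt0,1)$. In both cases a flip is available at $y_{j+1}-1$. ∎

### B. Walls and bubbles

A *wall* is an occurrence of the type pattern
$$\mathtt{dd}\,(\mathtt0^*\mathtt{ad})^*\,\mathtt0^*\mathtt d,$$
where a star means any number of repetitions, including none. Its *core* is the part before the final $\mathtt0^*\mathtt d$.

In terms of spins, a core consists of pairs $++$ and $--$, alternating in sign and possibly separated by zeros. On each side, the nearest nonzero spin outside agrees with the end of the core. These are blockades of the kind used in Refs. [4,7]. Almost surely, walls occur arbitrarily far away in both directions.

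A flip cannot be centered in a core, since every nonzero spin there has an equal neighbor. It cannot be centered next to a core either, since that spin is zero or equals its neighbor in the core. Flips farther away preserve the sign of the nearest nonzero spin outside. Thus walls persist, and no flip window meets a core.

A core has at least two sites, so no gate touches both sides of it. On the subspace containing a given wall, the circuit therefore factorizes as $U_{\rm left}\otimes U_{\rm right}$.

Call a cut *active* if it can be flipped in some configuration of the sector. A *bubble* is a maximal run of active cuts, labeled $1,\ldots,n-1$, with letters $w_1,\ldots,w_n$. Its *support* $I$ is the smallest interval containing all its flip windows. Its configurations form the set $K$.

**Lemma 2.** The support is finite and contains no core site. A core begins immediately beyond each end. Every flip at cut $1$ uses the first three sites of $I$, and every flip at cut $n-1$ uses the last three.

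*Proof.* By Lemma 1, no $y_j$ ever crosses a core. Windows at cuts $j$ and $j+1$ both contain $y_{j+1}$, so they lie on the same side of every core. This proves the first statement.

Cut $n$ is inactive, so $y_n$ is fixed. Windows at cut $n-1$ end at $y_n$, and all other windows of the bubble end earlier.

Choose a configuration with $\{w_{n-1},w_n\}=\{m-1,m\}$. Either letter can be placed last. Inactivity of cut $n$ therefore forces $w_{n+1}\ge m+2$ or $w_{n+1}\le m-3$. By spin reversal, assume the former, and order the pair as $(m-1,m)$. Equation (3) then shows that $y_n$ is followed by $\mathtt{dd}$.

While the subsequent types follow $(\mathtt0^*\mathtt{ad})^*\mathtt0^*\mathtt a$, their letters are $m$ or $m+2$. The height just after each $\mathtt a$ is $m+1$. If such an $\mathtt a$ were followed by a non-defect site, that site would carry the letter $m+1$. This letter could move left through cut $n$, a contradiction. The pattern must therefore complete a wall whose core starts at $y_n+1$.

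Reflection gives the statements about the left end. ∎

Distinct bubbles are thus separated by cores and evolve independently.

### C. The localization length

Let $p_r$ be the probability that $r$ consecutive types contain no wall. Scan the types from left to right, using three states:

- $\mathsf C$: the text ends in $\mathtt{dd}(\mathtt0^*\mathtt{ad})^*\mathtt0^*$, so another $\mathtt d$ would complete a wall.
- $\mathsf B$: another $\mathtt d$ would lead to $\mathsf C$.
- $\mathsf A$: neither condition holds.

In the order $\mathsf A,\mathsf B,\mathsf C$, the transitions that avoid a wall are counted by

$$T=\begin{pmatrix}2&1&0\\2&0&1\\0&1&1\end{pmatrix},\qquad\det(\mu-T)=\mu^3-3\mu^2-\mu+4.$$

We have $p_r=3^{-r}(T^r\mathbf1)_{\mathsf A}$. The Perron vector is $(1,\mu-2,\frac{\mu-2}{\mu-1})$, whose entries lie between $1/2.2$ and $1$. Hence

$$e^{-r/\xi}\le p_r\le2.2\,e^{-r/\xi}. \tag{5}$$

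*Proof of Theorem 1(a).* Let $V$ be a unitary on finitely many sites beyond $r$. If a configuration $s$ has a wall in $[1,r]$, every component of $V|s\rangle$ has the same wall. On that subspace, $O(t)$ acts only to the left of the core. Thus $[O(t),V]|s\rangle=0$.

It follows that $\|[O(t),V]\|^2\le4p_r$. Average over Haar-random $V$ on the part of the support of $O(t)$ beyond $r$. The left side becomes $2W(r,t)$, so $W\le2p_r\le5e^{-r/\xi}$.

By reflection, $O(t)$ lies within squared distance $10e^{-r/\xi}$ of an operator on $[-r,r]$. That operator has Schmidt rank at most $9^r$ across any bond. Let $\omega_r$ be the normalized Schmidt weight of $O(t)$ at ranks in $(9^{r-1},9^r]$. Then $\omega_r=O(e^{-r/\xi})$, and the entropy is at most $\sum_r\omega_r(r\ln9-\ln\omega_r)$. This sum is uniformly bounded. ∎

The matching lower bound needs the following fact, proved in Appendix A. It is not automatic, because symmetric local gates can fail to be universal even on an irreducible sector [12,13].

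**Lemma 3.** On every bubble, the gates generate a group containing $SU(|K|)$.

*Proof of Theorem 1(b).* The commutator vanishes on a sector unless $0\sim r$. On a fixed bubble, the two-copy average of each gate is an orthogonal projector. Both schedules converge to the projector onto the common fixed space. By Lemma 3, this limit is the Haar average on $K$.

For traceless Hermitian $A,B$ in dimension $D$, the standard Haar second moment gives
$$\overline{\|[U^\dagger AU,B]\|^2}=\frac{2D^2}{D^2-1}\|A\|^2\|B\|^2.$$
Dominated convergence proves Eq. (2).

Let $\mathcal B$ be the event that the windows at $0$ and $r$ each read $0{+}0$ or $0{-}0$. Pairing each such configuration with its flip shows that both variances in Eq. (2) are at least $2\mathbb P_K(\mathcal B)$. By Cauchy–Schwarz,
$$F(r,\infty)\ge8\,\frac{\mathbb P(\mathcal B,\,0\sim r)^2}{\mathbb P(0\sim r)}.$$

The denominator is at most $p_r$. For the numerator, require both windows to have types $\mathtt{0a0}$, and require no wall in $[2,r-2]$. This event has probability $3^{-6}p_{r-3}$.

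On this event, $0\sim r$. Otherwise, Lemma 2 would place a core between the two windows. Its wall would end by site $r-2$, since the next two types are $\mathtt{0a}$. Equation (5) completes the proof. ∎

### D. Lattice paths and the spectral gap

Say that two letters *clash* if they have opposite parity and differ by at least three. Letters of equal parity never exchange, and neither do clashing letters.

The set $K$ consists of all interleavings of the even and odd subwords that preserve the order of every clashing pair. Indeed, two distinct such interleavings have a pair that is adjacent in the first and reversed in the second. Exchanging it is allowed and reduces their number of inversions. This is an instance of the adjacent-transposition chain on linear extensions of a partial order [14].

Let $h_j$ count the odd letters among $w_1,\ldots,w_j$. The $q$th odd letter precedes the $p$th even letter exactly when $h_{p+q-1}\ge q$. Thus $K$ is the set of paths with increments $0$ or $1$ between two extreme paths:
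$$h^-\le h\le h^+.$$
Activity means that $h_j^-<h_j^+$ for $1\le j<n$.

Call an interval of letter positions *free* in a word if it contains no clashing pair. Fix an integer $R$. Call cut $j$ *absorbing* if $j+R+1\le n$ and the interval $[j+2,j+R+1]$ is free in no word of $K$.

Let $\mathcal A$ be the set of absorbing cuts. Let $\ell_R(K)$ be the largest distance between consecutive points of $\mathcal A\cup\{0,n\}$, and let $\lambda(K)$ be the gap of $-\mathcal L$ on $K$.

**Lemma 4.** For each $R$ and $\delta>0$, there is an $\ell_0$ such that every bubble satisfies
$$\lambda(K)\ge(1-\delta)\frac{\pi^2}{2\ell^2},\qquad\ell=\max\{\ell_R(K),\ell_0\}.$$

*Proof.* We use the height coupling of Wilson [15] and path coupling [16], and quantify the additional contraction caused by the boundaries.

*Step 1: a heat equation with losses.* At each cut, issue each of the instructions
$$h_j\to\min(h_{j-1}+1,h_{j+1},h_j^+),\qquad h_j\to\max(h_{j-1},h_{j+1}-1,h_j^-)$$
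at rate $1/2$. These raise or lower the path whenever possible, so they realize $\mathcal L$. Common instructions preserve the order of two paths.

With $\Delta$ the discrete Laplacian,
$$\mathcal Lh_j=\tfrac12\left(\Delta h_j+G_j(h)\right),\qquad G_j(h)=-\Delta h_j\,\mathbf1\{w_j,w_{j+1}\text{ clash}\}.$$

Suppose $h\ge h'$. If $G_j(h)=1$, then $\Delta h_j=-1$ and $h_j=h_j^-$. This forces $h'$ to agree with $h$ at $j-1,j,j+1$, so $G_j(h')=1$. Similarly, $G_j(h')=-1$ implies $G_j(h)=-1$. Hence $G_j(h')\ge G_j(h)$.

The mean difference $u(t)$ of the coupled paths therefore obeys
$$u(\tau)=e^{\tau\Delta/2}u(0)-\tfrac12\int_0^\tau e^{(\tau-t)\Delta/2}k(t)\,dt. \tag{6}$$
Here $k_j(t)\ge0$ is the mean of $G_j(h')-G_j(h)$, and $\Delta$ has Dirichlet conditions at $0,n$.

*Step 2: absorbing cuts cause a definite loss.* Suppose $h-h'=\delta_j$ with $j\in\mathcal A$. The two words differ by an exchange at positions $j,j+1$.

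Choose a clashing pair at minimal distance within the next $R$ positions. No other pair in the interval it spans clashes. Move the intervening letters with the right member's parity to the left of the pair, and the others to its right. This makes the pair adjacent in both words, using at most $R^2$ exchanges.

Next move the discrepancy to the right. Suppose the words read $(\alpha,\beta,\gamma)$ and $(\beta,\alpha,\gamma)$, where the names are chosen so that $\alpha$ and $\gamma$ have equal parity.

- If $\beta$ and $\gamma$ clash, the two values of $G$ differ at the second cut. Stop.
- Otherwise, exchange $\beta,\gamma$ in the first word, and then $\beta,\alpha$ in the second. Each instruction meets equal parities in the other word and does nothing there. The result is $(\alpha,\gamma,\beta)$ and $(\alpha,\beta,\gamma)$.

After each advance, the discrepancy contains the letter just read. The procedure therefore stops no later than the adjacent clashing pair. In total it uses at most $R^2+2R$ instructions.

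Fix $\tau\in(0,1)$. With probability bounded below in terms of $R,\tau$ alone, these instructions occur during $[0,\tau/2]$, and no others occur at cuts $j-1,\ldots,j+R+1$ during $[0,\tau]$. Thus some $k_i$, with $|i-j|\le R$, is bounded below throughout $[\tau/2,\tau]$.

Equation (6) gives $u(\tau)\le M\delta_j$, where
$$M=e^{\tau\Delta/2}-c\,\mathbf1_{\mathcal A},\qquad c=c(R,\tau)>0.$$
For $j\notin\mathcal A$, the same inequality follows from $k\ge0$. Take $c\le e^{-\tau}$, so that $M$ has nonnegative entries.

Any ordered pair of paths is joined by single raises within $K$. Adding their differences gives $u(\tau)\le Mu(0)$, and iteration gives $u(m\tau)\le M^mu(0)$.

All paths stay between the copies started at $h^\pm$. Their probability of not having merged by time $m\tau$ is thus at most $n^2\|M\|_{\rm op}^m$. Consequently,
$$\lambda(K)\ge\frac{1-\|M\|_{\rm op}}{\tau}\ge\inf\operatorname{spec}\left[\frac{1-\tau}{2}(-\Delta)+\frac c\tau\mathbf1_{\mathcal A}\right]. \tag{7}$$
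We used Perron–Frobenius, $0\le-\Delta\le4$, and $1-e^{-z}\ge z-z^2/2$.

*Step 3: a one-particle estimate.* Let $f_0=f_n=0$. Between consecutive points of $\mathcal A\cup\{0,n\}$, subtract from $f$ its linear interpolant. This cannot increase the sum of squared gradients. The Dirichlet eigenvalue bound on each interval gives
$$\sum_jf_j^2\le\frac{1+\tau}{2-2\cos(\pi/\ell)}\langle f,-\Delta f\rangle+2\ell(1+\tau^{-1})\sum_{j\in\mathcal A}f_j^2.$$
Inserting this into Eq. (7) yields
$$\lambda(K)\ge\min\left\{\frac{1-\tau}{1+\tau}\left(1-\cos\frac\pi\ell\right),\ \frac{c}{2\ell(1+\tau)}\right\}.$$
Choose $\tau$ small, and then $\ell_0$ large. ∎

### E. The probability of a slow bubble

A non-absorbing cut only tells us that an interval is free in *some* word of $K$. The next lemma converts this into a constraint on the actual word.

**Lemma 5.** If an interval $J$ is free in one word of $K$, then in every word of $K$ it is a disjoint union of at most nine free intervals.

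*Proof.* Let $J$ be free in $w^*$. Suppose that in $w$ it contains five clashing pairs, each entirely before the next. We show that both members of the third pair remain in $J$ in $w^*$, which is impossible.

Suppose one member $z$ lies to the left of $J$ in $w^*$. Say it is even; the odd case is identical. All even letters preceding $z$ also lie to the left of $J$ in $w^*$. By counting positions, some odd letter $o$ to the left of $J$ in $w$ must come after $z$ in $w^*$.

In $w^*$, the letter $o$ and all later odd letters follow $z$ and all earlier even letters. This has two consequences for the portion of $J$ up to $z$ in $w$:

1. Every even letter has value $o\pm1$.
2. No odd letter clashes with a later even letter.

By the second statement, the first two pairs have the order (even, odd). Write them as $(e_1,o_1)$ and $(e_2,o_2)$. Again by that statement, $o_1$ clashes with neither $e_2$ nor $z$, and $o_2$ does not clash with $z$. Hence $e_1,e_2,z$ have three distinct values, contradicting the first statement. An exit to the right is excluded symmetrically.

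Now repeatedly remove the shortest non-free prefix of $J$. Each is a free interval plus one letter. There can be at most four such prefixes, and the remainder is free. ∎

A free interval either has a single parity or lies in a band $\{b-1,b,b+1\}$. Indeed, if it contains two distinct values of one parity, every letter of the other parity must lie midway between them.

By Eq. (4), a step preserves parity with probability $1/2$. From the center of a band, or from an edge with $\sigma$ pointing outward, it stays in the band with probability
$$\tfrac13+\tfrac13+\tfrac19=\tfrac79. \tag{8}$$
From an edge with $\sigma$ pointing inward, the probability is smaller. Given the word through its first letter, an interval of $m$ letters is therefore free with probability at most $4(7/9)^{m-1}$.

A block of $R$ letters consequently splits into at most nine free intervals with conditional probability at most
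$$q_R=4^9R^8(7/9)^{R-9}.$$

Let $K_0$ be the bubble at the origin, and set $\ell_R(K_0)=0$ if there is none. If $\ell_R(K_0)\ge\ell$, Lemma 5 gives $\lfloor(\ell-2)/R\rfloor$ consecutive blocks of this kind.

The support of $K_0$ lies in $[-\ell^2,\ell^2]$, except with probability at most $2p_{\ell^2}$. Summing over the starting site of the blocks gives
$$\mathbb P(\ell_R(K_0)\ge\ell)\le(2\ell^2+1)\,q_R^{\lfloor(\ell-2)/R\rfloor}+2p_{\ell^2}.$$

Put $\kappa=\ln(9/7)$. Since $q_R^{1/R}\to e^{-\kappa}$, for every $\delta>0$ we can choose $R$ so that
$$\mathbb P(\ell_R(K_0)\ge\ell)\le C_\delta e^{-(1-\delta)\kappa\ell}. \tag{9}$$

### F. The relaxation law

*Proof of Theorem 2(a).* The difference $C(t)-C(\infty)$ is the mean of the stationary autocovariance of $s_0$ on $K_0$. By reversibility, this autocovariance lies between $0$ and $e^{-\lambda(K_0)t}$. Lemma 4 and Eq. (9) give
$$C(t)-C(\infty)\le C'_\delta\sum_{\ell\ge\ell_0}\exp\left[-(1-\delta)\left(\kappa\ell+\frac{\pi^2t}{2\ell^2}\right)\right]. \tag{10}$$
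The expression in parentheses has minimum $c_*t^{1/3}$, attained at $\ell=(\pi^2t/\kappa)^{1/3}$. Reserving a factor $e^{-\delta\kappa\ell}$ for the sum bounds Eq. (10) by a constant times $e^{-(1-2\delta)c_*t^{1/3}}$.

For the lower bound, require $s_{-3}=\cdots=s_0=+$, and require site $1$ to be non-defect. There is then a wall with core $\{-2,-1\}$. Set $E_{-1}=0$ and $y_1=1$, so that $w_1=1$. Require further that
$$w_2=0,\qquad w_3,\ldots,w_n\in\{-1,0,1\},\qquad w_{n+1}=4,\qquad w_{n+2}=7.$$
By Eqs. (4) and (8), this event has probability at least a constant times $(7/9)^n$.

The wall makes cut $0$ inactive. Cut $n$ is also inactive, because the first even and first odd letters to its right cannot exchange with $-1$, $0$ or $1$. Thus $\eta_j=|w_j|$ performs symmetric exclusion on $n$ sites, at rate $1/2$ per bond, with $1\le N\le n-1$ particles.

Throughout this sector, $s_0=\eta_1$. Indeed, the wall forces $s_0\in\{0,1\}$. If $s_0=0$ then $w_1=0$, whereas $s_0=1$ forces $w_1\ge1$.

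Mean occupations obey the discrete heat equation with reflecting ends. Let $H_t$ be its kernel. Keeping only its slowest nonconstant mode gives
$$\operatorname{Cov}(\eta_1(t),\eta_1(0))=\frac{N(n-N)}{n(n-1)}\left(H_t(1,1)-\frac1n\right)\ge\frac{e^{-\pi^2t/(2n^2)}}{n^2}.$$
All other sectors contribute nonnegatively. Choosing $n=\lceil(\pi^2t/\kappa)^{1/3}\rceil$ gives the matching lower bound. ∎

Part (b) is proved in Appendix B.

## V. Discussion and conclusions

Localization in the minimal fractonic circuit is stronger than Ref. [3] proposed. The entire operator stays localized, including its nonconserved part. No front carries finite weight to infinity, and no power-law tail extends behind one. The length $\xi\approx21$ is comparable to the largest chains simulated there, which may explain the apparent front.

The relaxation law has the Donsker–Varadhan form familiar from diffusion among traps [17]. A region in which the reduced word takes only three values has probability of order $(7/9)^n$ and relaxation time $2n^2/\pi^2$. Lemmas 4 and 5 show that no other arrangement dominates these regions. Restricting to two height values, as in the familiar spin-1/2 sectors, would replace $7/9$ by $2/3$ and give the wrong constant.

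Several questions remain open. We have not found a closed form for the plateau, or the sharp relaxation constant for the brickwork schedule. Theorem 2 concerns the circuit-averaged operator, and does not give the convergence rate of two-copy quantities such as the full right-weight. Our results are specific to spin 1, three-site gates and infinite temperature.

## Appendix A: Universality on a bubble

We prove Lemma 3. Let $\mathfrak g$ be the complexified Lie algebra generated by gates within $I$. It is closed under adjoints. It contains every projector onto a three-site pattern and every matrix unit implementing a flip.

For configurations $p,q$ that agree outside an interval $J$, write $e_J(q,p)=|q_J\rangle\langle p_J|\otimes1$.

**Extension step.** Suppose $p\to q$ is a flip in a window $V\subset J$, and $e_J(q,p)\in\mathfrak g$. Let $q\to v$ be a flip in another window $V'$ that overlaps $V$ or lies in $J$. We claim that $e_{J'}(v,q)\in\mathfrak g$, where $J'=J\cup V'$.

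First, $e_{J'}(q,p)\in\mathfrak g$. This is immediate if $V'\subset J$. Otherwise, let $\Pi$ project onto $q_{V'}$. A flip changes all three spins, so $p$ and $q$ differ on $V\cap V'$. Therefore
$$[\Pi,e_J(q,p)]=e_{J'}(q,p).$$

Next, $p$ and $v$ differ on $V'\setminus V$. Hence
$$[e_{V'}(v,q),e_{J'}(q,p)]=e_{J'}(v,p),\qquad[e_{J'}(v,p),e_{J'}(p,q)]=e_{J'}(v,q).$$
This proves the claim.

**A chain of flips spanning the bubble.** For $1\le j<n$, let $f_j$ be the flip between the two paths
$$h_i=h^-_{i+1}\ \ (i<j),\qquad h_j\in\{h^-_j,h^-_j+1\},\qquad h_i=h^-_{i-1}+1\ \ (i>j).$$

Activity of cuts $1$ and $n-1$ ensures that these paths have the correct endpoints. Their increments are $0$ or $1$. At interior cuts they lie between $h^-$ and $h^-+1\le h^+$, so both belong to $K$.

The flips $f_j$ and $f_{j+1}$ share the path with $h_j=h^-_{j+1}$ and $h_{j+1}=h^-_j+1$. By Lemma 1, their windows overlap and are distinct. By Lemma 2, the windows of $f_1,\ldots,f_{n-1}$ therefore cover $I$.

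Applying the extension step along this chain produces one flip unit $e_I(q,p)$ controlled on all of $I$. Applying it with $J=I$ then produces the unit for every edge of the connected flip graph on $K$. Those units generate $\mathfrak{sl}(|K|)$. The real Lie algebra of the gates, restricted to the bubble, thus contains $\mathfrak{su}(|K|)$. ∎

## Appendix B: The brickwork schedule

We prove Theorem 2(b).

*Upper bound.* We use the detectability lemma [18] in the following form. Suppose orthogonal projectors $P_x$ each commute with all but $g$ others, have a nonzero common fixed space, and $\sum_x(1-P_x)$ has gap $\lambda$. Their product, in any order, multiplies squared norms on the complement of that space by at most $(1+\lambda/g^2)^{-1}$.

Here $g=4$, so
$$\Gamma(t)\le\mathbb E\,(1+\lambda(K_0)/16)^{-t}\le\mathbb E\,e^{-t\min(\lambda(K_0),1)/17},$$
where frozen origins contribute zero. Lemma 4 and Eq. (9) bound this by $e^{-c_2t^{1/3}}$ for large $t$.

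*Lower bound.* Take $s_{-3}=s_{-2}=s_{-1}=+$ and $E_{-1}=0$. Let exactly one of $E_0,\ldots,E_{n-1}$ equal $1$, with the others zero, and let $(E_n,\ldots,E_{n+3})=(1,2,3,4)$. Each such configuration has probability $3^{-n-7}$.

This is one particle on $n$ positions between two walls, and $s_0$ indicates the first position. On this sector, $\overline O(t)$ is a function $\phi_t(i)$ obtained from $\delta_{i,1}$ by averaging neighboring entries.

Put $\Phi_t(j)=\sum_{i\le j}(\phi_t(i)-1/n)$. A gate at bond $j$ replaces $\Phi(j)$ by $\frac12[\Phi(j-1)+\Phi(j+1)]$. This operation preserves inequalities. Initially $\Phi_0(j)\ge\pi^{-1}\sin(\pi j/n)$, and each layer reduces such a lower bound by at most a factor $\cos(\pi/n)$. Thus
$$\Gamma(t)\ge3^{-n-7}\,\Phi_t(1)^2\ge3^{-n-7}\,\pi^{-2}\sin^2(\pi/n)\cos^{6t}(\pi/n).$$
Taking $n=\lceil t^{1/3}\rceil$ completes the proof. ∎
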